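\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bF}{{\mathbb F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Kac-Moody groups]{Two generators for Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does a Kac-Moody group need more generators when its Dynkin diagram grows?
We show that it does not.

If the diagram is connected and $2$-spherical and $q\geq 11$ is odd, then the simply connected Kac-Moody group over $\bF_q$ is generated by two elements, whatever its rank. Three elements suffice for every $q\geq 5$. Similar bounds hold for diagrams that are not $2$-spherical, once $q$ is large compared with the entries of the Cartan matrix. If some proper subdiagram is not of finite type, the same method gives two generators for all direct powers of the group and, in the simply laced case, for the elementary groups over all finitely generated commutative $\bF_q$-algebras.
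\end{abstract}

\maketitle

\section{Introduction}
\label{sc1}

Steinberg \cite{St} proved that a finite simple group of Lie type is generated by two elements, regardless of its rank and its field. The infinite counterparts of these groups are the Kac-Moody groups over finite fields. In the $2$-spherical case they are finitely presented for $q\geq 4$ \cite{AM}. If, in addition, the diagram is connected and of indefinite type and $q$ is large enough, they are simple modulo the centre \cite{CaR}. Write $d(G)$ for the least number of generators of a group $G$. It is natural to ask whether Steinberg's theorem survives in this setting:

\smallskip
{\em Is $d(G)$ bounded as $G$ runs over the simply connected Kac-Moody groups with connected $2$-spherical Dynkin diagram over a given finite field? Is it equal to $2$?}
\smallskip

The closest earlier work is due to Capdeboscq \cite{C}. For large $q$ she obtains two generators for the affine groups of rank at least $3$ and for many hyperbolic groups, and three generators in rank $2$. Small fields in the affine case are treated in \cite{CR}. For a general diagram, the bound in \cite{C} grows with the number of pieces in a partition of the diagram into subdiagrams of finite type. For the complete graph it is therefore linear in the rank. As far as we know, no bound valid for all diagrams was available.

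Simplicity alone does not help, since a finitely generated simple group need not be $2$-generated \cite{Gu}. For another large class of infinite simple groups, the finitely generated simple vigorous groups, $2$-generation is a theorem of Bleak, Elliott and Hyde \cite{BEH}.

Our first theorem answers the first question for all $q\geq5$, and the second one for all odd $q\geq 11$.

\begin{theorem}
\label{thm::main}
Let $A$ be an indecomposable $2$-spherical generalised Cartan matrix and $G$ the simply connected Kac-Moody group of type $A$ over $\bF_q$. If $q\geq 11$ is odd, then $d(G)=2$. The same is true if $A$ is simply laced and $q\geq 8$ is even. For every $q\geq 5$ we have $d(G)\leq 3$.
\end{theorem}

The diagram does not have to be $2$-spherical. In general the bound on $q$ depends on the entries of the matrix, but still not on its size.

\begin{theorem}
\label{thm::general}
Let $A=(a_{ij})$ be an indecomposable generalised Cartan matrix, other than a $2\times 2$ matrix of affine type, and let $M=\max_{i,j}|a_{ij}|$. Let $G$ be the simply connected Kac-Moody group of type $A$ over $\bF_q$, where $q\geq 2(M+1)^2$. Then $d(G)=2$ if $q$ is odd, and $d(G)\leq 3$ if $q$ is even.
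\end{theorem}

These bounds are collected in Table~\ref{ta1}. For any other root datum, the subgroup generated by the root subgroups is a quotient of $G$, so it inherits them. We do not know whether the bound $3$ can always be lowered to $2$, and our arguments say nothing about $q\leq 4$.

\begin{table}
\caption{Generators of $G$ for an indecomposable matrix $A$}
\label{ta1}
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|c|c|c|} \hline
$A$ & $q$ & $d(G)$ \\ \hline
simply laced & $q\geq 8$, $q\neq 9$ & $2$ \\
$2$-spherical & $q\geq 11$, $q$ odd & $2$ \\
$2$-spherical & $q\geq 5$ & $\leq 3$ \\ \hline
not affine of rank $2$ & $q\geq 2(M+1)^2$, $q$ odd & $2$ \\
not affine of rank $2$ & $q\geq 2(M+1)^2$, $q$ even & $\leq 3$ \\ \hline
\end{tabular}
\end{center}
\end{table}

Wiegold and Wilson \cite{WW} showed that $d(S^k)\leq d(S)+1$ for every finitely generated infinite simple group $S$ and every $k$. Bleak, Donoven, Harper and Hyde \cite{BDHH} proved that $d(S^k)=2$ when $S$ is vigorous. We obtain the same conclusion for most Kac-Moody groups.

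\begin{theorem}
\label{thm::powers}
Let $A$ and $q$ be as in one of the rows of Table~\ref{ta1} with $d(G)=2$. Suppose that some proper subdiagram of the Dynkin diagram is not of finite type. Then $d(G^k)=2$ for all $k\geq 1$.
\end{theorem}

The hypothesis on subdiagrams cannot simply be dropped. A group of finite or affine type has a non-trivial finite quotient, so in these cases $d(G^k)$ tends to infinity with $k$. For the same reason our last result, which applies for example to $E_{10}(\bF_q[t_1,\ldots,t_m])$ for all $m$, has no analogue in finite or affine type.

\begin{theorem}
\label{thm::rings}
Let $A$ be indecomposable, simply laced and of indefinite type. Let $q\geq 8$, $q\neq 9$, and let $R$ be a finitely generated commutative $\bF_q$-algebra. Then the subgroup of the Kac-Moody group $G_A(R)$ generated by its root subgroups is generated by two elements.
\end{theorem}

The paper is organised as follows. Section~\ref{sc2} collects what we need about Kac-Moody groups, about $\SL_2(q)$ and about reduced words, and sketches the argument. In Section~\ref{sc3} we generate $G$ by a subgroup of rank $2$ and one more element. Section~\ref{sc4} deals with the subgroup of rank $2$. Theorems~\ref{thm::main} and~\ref{thm::general} are proved in Section~\ref{sc5}, and Theorems~\ref{thm::powers} and~\ref{thm::rings} in Section~\ref{sc6}.

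\section{Background results and outline of the proof}
\label{sc2}

We write $g^x=x^{-1}gx$ and $[g,x]=g^{-1}g^x$. The characteristic of $\bF_q$ is $p$, and $\nu$ is a generator of $\bF_q^\times$. Recall that $M=\max_{i,j}|a_{ij}|\geq 2$. From now on we assume that
\begin{equation}
\label{eq::q}
q\geq 5 \quad\mbox{and}\quad q>(M-1)^2 .
\end{equation}
This holds in all our theorems, because $M\leq 3$ for a $2$-spherical matrix.

\subsection{Kac-Moody groups and their root subgroups}
Let $I=\{1,\ldots,n\}$ be the set of vertices of the Dynkin diagram of $A$. Distinct vertices $i,j$ are {\em adjacent} if $a_{ij}\neq 0$. The Weyl group $W=\langle s_i\mid i\in I\rangle$ acts on the root lattice by $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. For $J\subseteq I$ put
$$W_J=\langle s_j\mid j\in J\rangle, \qquad \Phi_J=\{w\alpha_j\mid w\in W_J,\ j\in J\}.$$
Thus $\Phi=\Phi_I$ is the set of real roots. The subset $J$ is {\em spherical} if $W_J$ is finite. The matrix $A$ is {\em $2$-spherical} if $a_{ij}a_{ji}\leq 3$ for all $i\neq j$, and {\em simply laced} if $a_{ij}\in\{0,-1\}$ for all $i\neq j$. A pair of roots is {\em prenilpotent} if some element of $W$ makes both roots positive and some other element makes both negative.

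Let $G_A$ be the Tits functor of the simply connected root datum of type $A$, and let $G=G_A(\bF_q)$. For a commutative $\bF_q$-algebra $R$ and $\alpha\in\Phi$ there is a homomorphism $x_\alpha:(R,+)\to G_A(R)$. We put $U_\alpha=x_\alpha(\bF_q)$. Elements and subgroups of $G$ and their images in $G_A(R)$ are denoted by the same letters. Until Section~\ref{sc6} the reader may take $R=\bF_q$. Let
$$u^+(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad
u^-(\xi)=\begin{pmatrix}1&0\\ \xi&1\end{pmatrix},\qquad
\delta(\lambda)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.$$
We use the following standard properties (see \cite{T} or \cite[Chapter 7]{Ma}).

\begin{itemize}
\item[(K1)] For $i\in I$ there is a homomorphism $\varphi_i:\SL_2(q)\to G$ such that $x_i(\xi):=\varphi_i(u^+(\xi))=x_{\alpha_i}(\xi)$, while the elements $y_i(\xi):=\varphi_i(u^-(\xi))$ form $U_{-\alpha_i}$. Let $L_i$ be its image, and let $G_J=\langle L_j\mid j\in J\rangle$. Then $G=G_I$.
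\item[(K2)] The elements $h_i(\lambda):=\varphi_i(\delta(\lambda))$ generate an abelian group $T$. For $t\in T$ we have $t\,x_\alpha(r)\,t^{-1}=x_\alpha(\alpha(t)r)$, where $\alpha(t)$ is multiplicative in $\alpha$ and in $t$, and $\alpha_j(h_i(\lambda))=\lambda^{a_{ij}}$.
\item[(K3)] Every $w\in W_J$ has a lift $\dot w\in G_J$ with $\dot w\,x_\alpha(r)\,\dot w^{-1}=x_{w\alpha}(\pm r)$ for all $\alpha$ and $r$.
\item[(K4)] If $\{\alpha,\beta\}$ is a prenilpotent pair of distinct roots, then $[x_\alpha(r),x_\beta(r')]$ is a product of elements $x_\gamma(r'')$, where $\gamma$ runs over the real roots $i\alpha+j\beta$ with $i,j\geq 1$.
\end{itemize}

All the commuting that we need comes from one observation.

\begin{lemma}
\label{lem::commute}
Let $J\subset I$, $l\in I\setminus J$, $\kappa\in\Phi_J$ and $w\in W_J$. If $w^{-1}\kappa>0$, then $x_\kappa(R)$ commutes with $x_{-w\alpha_l}(R)$. If $w^{-1}\kappa<0$, then $x_\kappa(R)$ commutes with $x_{w\alpha_l}(R)$.
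\end{lemma}

\begin{proof}
By (K3) we may assume that $w=1$. Let $\kappa>0$. The reflection $s_l$ makes both $\kappa$ and $-\alpha_l$ positive. The reflection in $\kappa$ lies in $W_J$, so it makes both negative. Hence the pair is prenilpotent. For $i,j\geq 1$ the vector $i\kappa-j\alpha_l$ has coefficients of both signs and is not a root. Now apply (K4). The case $\kappa<0$ is symmetric.
\end{proof}

In particular, $x_{\alpha_i}(R)$ commutes with $x_{-\alpha_j}(R)$ for $i\neq j$. Suppose that $i$ and $j$ are not adjacent. Conjugating by $\dot s_i$ and $\dot s_j$, we see that $x_{\pm\alpha_i}(R)$ commutes with $x_{\pm\alpha_j}(R)$ for all choices of signs.

\subsection{The field $\bF_q$ and the group $\SL_2(q)$}

\begin{lemma}
\label{lem::field}
If $1\leq |m|\leq M$, then the $m$-th powers form a non-trivial subgroup of $\bF_q^\times$ whose additive span is $\bF_q$.
\end{lemma}

\begin{proof}
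By (\ref{eq::q}) this subgroup has order at least $(q-1)/M>\sqrt q-1>1$. Its span is a subfield, and a proper subfield has at most $\sqrt q$ elements.
\end{proof}

Parts (a) and (b) of the next lemma rest on the work of Dickson.

\begin{lemma}
\label{lem::sl2}
\begin{itemize}
\item[(a)] If $q\neq 9$ is odd and $\xi$ generates the field $\bF_q$, then $u^+(1)$ and $u^-(\xi)$ generate $\SL_2(q)$.
\item[(b)] If $q$ is even and $\eta\in\bF_q\setminus\{0,1\}$, then there is an involution $\tau\in\SL_2(q)$ whose conjugates under the powers of $\delta(\eta)$ generate $\SL_2(q)$.
\item[(c)] Let $\mu_1,\ldots,\mu_m\in\bF_q^\times$ lie in distinct orbits of $\mathrm{Aut}(\bF_q)$. Suppose that a subgroup $S$ of $\SL_2(q)^m$ projects onto every factor and contains
$$(u^+(1),\ldots,u^+(1))\quad\mbox{and}\quad (u^-(\mu_1),\ldots,u^-(\mu_m)).$$
Then $S=\SL_2(q)^m$.
\end{itemize}
\end{lemma}

\begin{proof}
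Part (a) is \cite[Theorem 2.8.4]{Go}.

(b) Choose $\xi\neq 0,1$ such that $\xi(\eta+\eta^{-1})$ generates the field $\bF_q$, and put
$$\tau=\begin{pmatrix}\xi&\xi+1\\ \xi+1&\xi\end{pmatrix}.$$
This is an involution in $\SL_2(q)$. By \cite[II.8.27]{Hu}, the group $S=\langle\tau,\delta(\eta)\rangle$ fixes a point of the projective line, or is cyclic or dihedral, or is isomorphic to $\SL_2(q_0)$ for a subfield $\bF_{q_0}$. The only fixed points of $\delta(\eta)$ are $0$ and $\infty$, and $\tau$ neither fixes one of them nor swaps them. This excludes the first two possibilities, since in a cyclic or dihedral group an element of odd order generates a normal subgroup. In the last case the order of every element of $S$ divides $2$, $q_0-1$ or $q_0+1$, so its trace lies in $\bF_{q_0}$. The trace of $\tau\delta(\eta)$ is $\xi(\eta+\eta^{-1})$, so $q_0=q$. The conjugates of $\tau$ in question generate a non-trivial normal subgroup of the simple group $S=\SL_2(q)$.

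(c) As $\SL_2(q)$ is perfect, it is enough to show that $S$ maps onto $\PSL_2(q)^m$. A proper subdirect product of non-abelian simple groups projects onto the graph of an isomorphism in some two factors \cite{Ha}. Suppose this happens for the factors $i\neq j$. The resulting automorphism of $\PSL_2(q)$ lifts to an automorphism of $\SL_2(q)$, composed of a field automorphism $\sigma$ and a conjugation in $\GL_2(q)$. The lift preserves elements of order $p$. Hence it fixes $u^+(1)$ and sends $u^-(\mu_i)$ to $u^-(\mu_j)$. The trace of $u^+(1)u^-(\mu)$ is $2+\mu$, so $\sigma(\mu_i)=\mu_j$. This is a contradiction.
\end{proof}

Notice that $\mathrm{Aut}(\bF_q)$ has at least three orbits on $\bF_q^\times$. Indeed, $\{1\}$ is an orbit, and $q-2>\log_pq$ for $q\geq 5$.

\subsection{Reduced words}
Let $\ell$ be the length function of $W$. We use standard facts about Coxeter groups \cite[Chapters 1--4]{BB}. In particular, $\ell(us_j)>\ell(u)$ if and only if $u\alpha_j>0$. If $u=s_{i_1}\cdots s_{i_m}$ is a reduced expression, then
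\begin{equation}
\label{eq::root}
u\alpha_j=\alpha_j-\sum_{k=1}^m a_{i_kj}\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},
\end{equation}
and all the roots $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are positive. For $v,w\in W$ put
$$\Phi(v,w)=\{\alpha\in\Phi\mid v^{-1}\alpha>0,\ w^{-1}\alpha<0\}.$$
This set has $\ell(v^{-1}w)$ elements. It lies in $\Phi_J$ if $v,w\in W_J$.

\begin{defn}
We write $(v,w)\preceq(v',w')$ if
$$\ell(v'^{-1}w')=\ell(v'^{-1}v)+\ell(v^{-1}w)+\ell(w^{-1}w').$$
The pair $(v,w)$ is {\em open at} $j\in I$ if $(v,w)\preceq(vs_j,ws_j)$, that is, if $\ell(s_jv^{-1}ws_j)=\ell(v^{-1}w)+2$.
\end{defn}

The relation $(v,w)\preceq(v',w')$ says that $v',v,w,w'$ lie in this order on a minimal gallery. It is transitive, and it implies that $\Phi(v',w')=\Phi(v',v)\cup\Phi(v,w)\cup\Phi(w,w')$. In particular, if $(v,w)$ is open at $j$, then
\begin{equation}
\label{eq::open}
\Phi(vs_j,ws_j)=\{-v\alpha_j\}\cup\Phi(v,w)\cup\{w\alpha_j\}.
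\end{equation}

\begin{lemma}
\label{lem::open}
Let $v,w\in W$ and $j\in I$.
\begin{itemize}
\item[(a)] Suppose that a reduced expression of $v^{-1}w$ involves a vertex adjacent to $j$, but does not involve $j$. Then $(v,w)$ is open at $j$.
\item[(b)] Suppose that $J$ is connected and not spherical, $j\in J$ and $v,w\in W_J$. Then there are $v',w'\in W_J$ such that $(v,w)\preceq(v',w')$ and $(v',w')$ is open at $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $u=v^{-1}w$. Then $\ell(s_ju)=\ell(u)+1$. By (\ref{eq::root}), the root $u\alpha_j$ is positive and differs from $\alpha_j$. Hence $s_ju\alpha_j>0$, and $\ell(s_jus_j)=\ell(u)+2$.

(b) Say that $xz$ {\em extends} $x\in W_J$ if $z\in W_J$ and $\ell(xz)=\ell(x)+\ell(z)$. Let $D(x)$ be the set of all $i\in J$ such that $\ell(x's_i)>\ell(x')$ for some extension $x'$ of $x$. It is not empty, because $W_J$ is infinite. If $x'$ extends $x$, then $D(x')\subseteq D(x)$.

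We claim that $D(u)=J$ for every $u\in W_J$. Choose an extension $x$ of $u$ for which $D=D(x)$ is minimal. Then $D(x')=D$ for all extensions $x'$ of $x$. Suppose that $D\neq J$, and pick adjacent vertices $i\in D$ and $k\in J\setminus D$. Extending $x$ again and again, we find an infinite sequence $i_1,i_2,\ldots$ in which $i$ occurs infinitely often, such that every $z_m=s_{i_1}\cdots s_{i_m}$ is reduced and $xz_m$ extends $x$. All terms of the sequence lie in $D$. By (\ref{eq::root}), the roots $z_m\alpha_k$ are positive and their heights tend to infinity. The element $x$ makes only finitely many positive roots negative, so $xz_m\alpha_k>0$ for large $m$. Thus $k\in D$, a contradiction. The claim follows.

Apply the claim to $u=v^{-1}w$. We get $z\in W_J$ with $\ell(uzs_j)=\ell(u)+\ell(z)+1$. Apply it once more to $(uzs_j)^{-1}$. We get $z'\in W_J$ with
$$\ell(s_jz'^{-1}uzs_j)=\ell(z')+\ell(u)+\ell(z)+2.$$
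Take $v'=vz'$ and $w'=wz$.
\end{proof}

\subsection{The strategy}
One of our two generators is a long product. For every vertex outside a chosen edge it has two root elements as factors, one of each sign. We recover the factors one after another. At each stage, the subgroup obtained so far contains a root subgroup that commutes with all the factors still to come, but not with the current one. The other generator has finite order and serves only to start the process.

To store many elements in one product and retrieve them by commutation is an old device. It goes back at least to B.~H.~Neumann and H.~Neumann \cite{NN}, and it underlies \cite{BEH}. In those settings elements commute because their supports are disjoint. Nothing of this kind is available for a dense Dynkin diagram, where no two of the subgroups $L_i$ need commute. Instead, we place the factors at the two ends of a growing minimal gallery and use Lemma~\ref{lem::commute}.

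\section{Adding vertices to a subdiagram}
\label{sc3}

\subsection{Recovering a factor}
Fix $j\in I$. Let $C$ be a set of neighbours of $j$, no two of which are adjacent.

\begin{lemma}
\label{lem::extract}
Let $\epsilon=\pm1$ and $x=\prod_{c\in C}x_{\epsilon\alpha_c}(r_c)$, where $r_c\in R$. If a subgroup $H$ of $G_A(R)$ contains $L_j$ and $(U_{\epsilon\alpha_j})^x$, then $x\in H$.
\end{lemma}

\begin{proof}
The element $x$ centralises $U_{-\epsilon\alpha_j}$. Hence $H$ contains $(L_j)^x$. It therefore contains $[x,t]=(t^x)^{-1}t$ for every $t=h_j(\lambda)$. The subgroups $x_{\epsilon\alpha_c}(R)$ generate an abelian group of exponent dividing $p$. By Lemma~\ref{lem::field}, we have $\sum_{\lambda\neq0}\lambda^{\pm a_{jc}}=0$ for $c\in C$. So the product of the conjugates $x^{h_j(\lambda)}$ is trivial, and
$$\prod_{\lambda\in\bF_q^\times}[x,h_j(\lambda)]=x^{-(q-1)}=x. \qedhere$$
\end{proof}

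\subsection{One step}

\begin{defn}
A {\em step} is a tuple $(J,C,j,v,w)$ with the following properties:
\begin{itemize}
\item $j\in J\subset I$,
\item $C\subseteq I\setminus J$ consists of one, two or three neighbours of $j$, no two of which are adjacent,
\item $v,w\in W_J$, and the pair $(v,w)$ is open at $j$.
\end{itemize}
\end{defn}

Given a step, choose $\mu_c\in\bF_q^\times$, $c\in C$, in distinct orbits of $\mathrm{Aut}(\bF_q)$, and put
$$x=\prod_{c\in C}x_c(1),\qquad y=\prod_{c\in C}y_c(\mu_c),\qquad
b^+=\dot w\,x\,\dot w^{-1},\qquad b^-=\dot v\,y\,\dot v^{-1}.$$
We call $b^-b^+$ the {\em element of the step}. By Lemma~\ref{lem::commute}, it centralises $U_\kappa$ for every $\kappa\in\Phi(v,w)$.

\begin{lemma}
\label{lem::step}
Let $(J,C,j,v,w)$ be a step. Suppose that $g\in G_A(R)$ centralises $U_{w\alpha_j}$ and $U_{-v\alpha_j}$. If a subgroup $H$ of $G_A(R)$ contains $G_J$ and $gb^-b^+$, then it contains $G_{J\cup C}$ and $g$.
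\end{lemma}

\begin{proof}
Since $(v,w)$ is open at $j$, we have $v^{-1}w\alpha_j>0$. By Lemma~\ref{lem::commute}, the subgroup $U_{w\alpha_j}$ of $G_J$ commutes with $b^-$. Its conjugate by $gb^-b^+$ is therefore $(U_{w\alpha_j})^{b^+}$, and this lies in $H$. Conjugating by $\dot w\in H$, we get $(U_{\alpha_j})^x\leq H$. By Lemma~\ref{lem::extract}, $x\in H$. Hence $b^+$ and $gb^-$ lie in $H$.

In the same way $H$ contains $(U_{-v\alpha_j})^{gb^-}=(U_{-v\alpha_j})^{b^-}$, and hence $(U_{-\alpha_j})^y$. By Lemma~\ref{lem::extract}, $y\in H$. So $b^-$ and $g$ lie in $H$.

The subgroups $L_c$, $c\in C$, commute with one another. Thus the maps $\varphi_c$ define a homomorphism from $\SL_2(q)^C$ onto $G_C$. Let $S$ be the preimage of $H$. Conjugating $x$ and $y$ by $h_j(\lambda)\in H$, we see that $S$ contains
$$\big(u^+(\lambda^{a_{jc}})\big)_{c\in C}\quad\mbox{and}\quad\big(u^-(\lambda^{-a_{jc}}\mu_c)\big)_{c\in C}$$
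for all $\lambda\in\bF_q^\times$. By Lemma~\ref{lem::field}, the projection of $S$ to any factor contains $u^+(\bF_q)$ and $u^-(\bF_q)$, so it is the whole factor. By Lemma~\ref{lem::sl2}(c), $S=\SL_2(q)^C$. Hence $G_C\leq H$.
\end{proof}

\subsection{The whole diagram}

\begin{prop}
\label{prop::chain}
Let $A$ be indecomposable and not of finite type, and let $\Delta$ be a minimal non-spherical subset of $I$. The vertices can be numbered so that $1$ and $2$ are adjacent vertices of $\Delta$, and there exist $b_0\in G$ and a pair $(v,w)\succeq(1,s_1)$ with the following properties.
\begin{itemize}
\item[(i)] The element $b_0$ centralises $U_{\alpha_1}$.
\item[(ii)] Suppose that $g\in G_A(R)$ centralises $U_\kappa$ for all $\kappa\in\Phi(v,w)$. Then every subgroup of $G_A(R)$ that contains $G_{\{1,2\}}$ and $gb_0$ contains $G$.
\item[(iii)] If $\Delta\neq I$, then there is $l\in I$ such that $J=I\setminus\{l\}$ is connected and not spherical, and $v,w\in W_J$.
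\end{itemize}
In particular, $G=\langle G_{\{1,2\}},b_0\rangle$.
\end{prop}

\begin{proof}
The diagram on $\Delta$ is connected and has at least two vertices. A spherical diagram contains no cycle and no vertex with four neighbours. By minimality, $\Delta$ is either a cycle without chords or a tree in which every vertex has at most four neighbours. In the first case, delete one edge. In both cases we obtain a spanning tree of $\Delta$. Root it at a leaf, call this leaf $1$, and call its child $2$. Every vertex has at most three children, and no two children of the same vertex are adjacent in the Dynkin diagram.

We construct steps $(J_k,C_k,j_k,v_k,w_k)$, $1\leq k\leq m$, such that
$$J_1=\{1,2\},\qquad J_{k+1}=J_k\cup C_k,\qquad J_{m+1}=I$$
and
\begin{equation}
\label{eq::chain}
(1,s_1)\preceq(v_1,w_1)\preceq(v_1s_{j_1},w_1s_{j_1})\preceq(v_2,w_2)\preceq\cdots\preceq(v_ms_{j_m},w_ms_{j_m}).
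\end{equation}

First we exhaust $\Delta$. List the vertices of the tree that differ from $1$ and have children as $j_1,j_2,\ldots$, putting parents before their children. Let $C_k$ be the set of children of $j_k$. Put $(v_1,w_1)=(1,s_1)$ and $(v_{k+1},w_{k+1})=(v_ks_{j_k},w_ks_{j_k})$. By induction,
$$v_k^{-1}w_k=s_{j_{k-1}}\cdots s_{j_1}s_1s_{j_1}\cdots s_{j_{k-1}}$$
is a reduced expression. It involves the parent of $j_k$, but not $j_k$. By Lemma~\ref{lem::open}(a), the pair $(v_k,w_k)$ is open at $j_k$. So these tuples are steps, and after the last of them we have reached $\Delta$.

From then on $J_k$ is connected and not spherical. As long as $J_k\neq I$, pick a vertex $l\notin J_k$ with a neighbour $j_k\in J_k$, and put $C_k=\{l\}$. Lemma~\ref{lem::open}(b) supplies $v_k,w_k\in W_{J_k}$ that continue (\ref{eq::chain}). This completes the construction.

Let $(v,w)$ be the last pair in (\ref{eq::chain}). Let $b_k$ be the element of the $k$-th step, and put $b_0=b_m\cdots b_2b_1$. (If $I=\{1,2\}$, there are no steps, $(v,w)=(1,s_1)$ and $b_0=1$.) Property (iii) is clear from the last step. Property (i) holds because $\alpha_1\in\Phi(1,s_1)\subseteq\Phi(v_k,w_k)$ for all $k$.

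It remains to prove (ii). Let $H$ be a subgroup as in (ii). Suppose that $H$ contains $G_{J_k}$ and $gb_m\cdots b_k$, as it does for $k=1$. By (\ref{eq::open}) and (\ref{eq::chain}), the roots $w_k\alpha_{j_k}$ and $-v_k\alpha_{j_k}$ belong to $\Phi(v,w)$, and to $\Phi(v_i,w_i)$ for all $i>k$. Hence $gb_m\cdots b_{k+1}$ centralises their root subgroups. By Lemma~\ref{lem::step}, $H$ contains $G_{J_{k+1}}$ and $gb_m\cdots b_{k+1}$. By induction, $H$ contains $G$.
\end{proof}

\section{Subgroups of rank $2$}
\label{sc4}

Let $1$ and $2$ be adjacent vertices. We want to generate $G_{\{1,2\}}$ while using very little of the second generator, namely its effect on a single element of $U_{\alpha_1}$. Throughout this section $e=x_1(1)$.

\begin{defn}
A {\em start} is a pair $(a,f)\in G\times G_{\{1,2\}}$ such that $e$ is a power of $a$ and $G_{\{1,2\}}\leq\langle a,e^f\rangle$.
\end{defn}

Suppose that $h\in T$ and $\alpha_1(h)=1$. Then $e$ and $h$ commute and have coprime orders, so both are powers of $eh$. Our starts will have $a=eh$ for such an element $h$.

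\subsection{An arbitrary edge}
We need an element $h\in T$ such that
\begin{equation}
\label{eq::h}
\alpha_1(h)=1,\qquad \alpha_2(h)^2\neq 1.
\end{equation}

\begin{lemma}
\label{lem::h}
Such an element exists if $A$ is $2$-spherical and $q\geq 8$. It also exists under the hypotheses of Theorem~\ref{thm::general}.
\end{lemma}

\begin{proof}
For $k\neq1$ consider $h=h_1(\nu^{-a_{k1}})h_k(\nu^2)$. Then $\alpha_1(h)=1$ and $\alpha_2(h)=\nu^D$, where $D=2a_{k2}-a_{k1}a_{12}$. It is enough to arrange that $0<2|D|<q-1$.

If $a_{12}a_{21}\neq4$, take $k=2$, so that $D=4-a_{12}a_{21}\neq 0$. In the $2$-spherical case $1\leq D\leq3$, and we are done. If $a_{12}a_{21}=4$, then under the hypotheses of Theorem~\ref{thm::general} there is a third vertex $k$ adjacent to $1$ or to $2$, and for this vertex $D<0$. With either choice, $2|D|\leq 2M^2+4M<q-1$.
\end{proof}

Put
$$z=y_2(1)\cdot\dot s_1x_2(1)\dot s_1^{-1}\in U_{-\alpha_2}U_{s_1\alpha_2}.$$
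By Lemma~\ref{lem::commute}, both $U_{-\alpha_2}$ and $U_{s_1\alpha_2}$ centralise $U_{\alpha_1}$. In particular, $z$ does.

\begin{lemma}
\label{lem::edge}
If $h$ satisfies {\rm(\ref{eq::h})}, then $G_{\{1,2\}}\leq\langle h,(L_1)^z\rangle$.
\end{lemma}

\begin{proof}
Let $H=\langle h,(L_1)^z\rangle$. It contains $(U_{\alpha_1})^z=U_{\alpha_1}$. The word $s_2s_1s_2$ is reduced, so
$$\Phi(s_2,s_1s_2)=\{-\alpha_2,\ \alpha_1,\ s_1\alpha_2\}.$$
Hence the pair $\{-\alpha_2,s_1\alpha_2\}$ is prenilpotent, and every root that is a positive combination of its members lies in this set. By (K4), $[U_{-\alpha_2},U_{s_1\alpha_2}]\leq U_{\alpha_1}$. Thus $Y=U_{-\alpha_2}U_{\alpha_1}U_{s_1\alpha_2}$ is a group normalised by $T$, and there is a surjective $T$-equivariant homomorphism
$$\bF_q^2=U_{-\alpha_2}\times U_{s_1\alpha_2}\longrightarrow Y/U_{\alpha_1}.$$
Let $V\leq\bF_q^2$ be the preimage of $(H\cap Y)/U_{\alpha_1}$.

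Put $\mu=\alpha_2(h)$ and $t=h_1(\lambda)$. The map $g\mapsto g^t$ acts on $\bF_q^2$ as the scalar $\lambda^{a_{12}}$. The map $g\mapsto g^h$ multiplies the two coordinates by $\mu$ and $\mu^{-1}$. The element $t^z$ of $H$ acts on the abelian group $Y/U_{\alpha_1}$ in the same way as $t$. So, by Lemma~\ref{lem::field}, $V$ is an $\bF_q$-subspace. It is also invariant under $h$.

Now choose $\lambda$ with $\lambda^{a_{12}}\neq1$. We have $t^z=tz'$, where $z'=(z^t)^{-1}z\in Y$. Hence $H\cap Y$ contains $[t^z,h]=[z',h]$. Let $(\xi_1,\xi_2)$ be the coordinates of $z$; both are non-zero. Then $V$ contains
$$(1-\lambda^{a_{12}})\,\big((\mu-1)\xi_1,\ (\mu^{-1}-1)\xi_2\big).$$
Both coordinates of this vector are non-zero, and $\mu\neq\mu^{-1}$. Therefore $V=\bF_q^2$, and $Y\leq H$.

In particular $z\in H$, so $L_1\leq H$. Finally, $H$ contains $U_{-\alpha_2}$ and $\dot s_1^{-1}U_{s_1\alpha_2}\dot s_1=U_{\alpha_2}$, and so it contains $L_2$.
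\end{proof}

Put
\begin{equation}
\label{eq::f}
f_0=\varphi_1\begin{pmatrix}0&-\nu^{-1}\\ \nu&0\end{pmatrix}z.
\end{equation}
A direct computation gives $e^{f_0}=y_1(-\nu^2)^z$ and $(U_{\alpha_1})^{f_0}=(U_{-\alpha_1})^z$.

\begin{prop}
\label{prop::odd}
If $q\neq9$ is odd and $h$ satisfies {\rm(\ref{eq::h})}, then $(eh,f_0)$ is a start.
\end{prop}

\begin{proof}
The group $\langle eh,e^{f_0}\rangle$ contains $h$, $e=e^z$ and $y_1(-\nu^2)^z$. By Lemma~\ref{lem::field}, the element $-\nu^2$ generates the field $\bF_q$. By Lemma~\ref{lem::sl2}(a), the group contains $(L_1)^z$. Now apply Lemma~\ref{lem::edge}.
\end{proof}

\subsection{A simple edge, $q$ even}
In characteristic $2$ the elements $e$ and $e^f$ generate a dihedral group, so the previous argument breaks down. For a simple edge there is a substitute.

\begin{prop}
\label{prop::even}
If $q\geq8$ is even and $a_{12}=a_{21}=-1$, then there is a start.
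\end{prop}

\begin{proof}
Let $h=h_1(\nu)h_2(\nu^2)$. Then $\alpha_1(h)=1$ and $\alpha_2(h)=\nu^3\neq1$. Write $\nu^3=\eta^2$. The element $h$ centralises $L_1$ and acts on $L_2$ in the same way as $h_2(\eta)$. The element $h_2(\eta^{-2})$ acts on $L_1$ in the same way as $h_1(\eta)$. Take $\tau$ from Lemma~\ref{lem::sl2}(b). The group
$$H_0=\langle h,\varphi_1(\tau),\varphi_2(\tau)\rangle$$
contains $L_2$, hence $h_2(\eta^{-2})$, and hence $L_1$.

All involutions of $\SL_2(q)$ are conjugate, so $e=\varphi_1(\tau)^g$ for some $g\in L_1$. The roots $\alpha_1$ and $\alpha_2$ are conjugate under $W_{\{1,2\}}$, so $\varphi_2(\tau)^g=e^f$ for some $f\in G_{\{1,2\}}$. As $h^g=h$, we obtain $\langle eh,e^f\rangle=(H_0)^g\geq G_{\{1,2\}}$.
\end{proof}

\section{Kac-Moody groups over finite fields}
\label{sc5}

We now prove Theorems~\ref{thm::main} and~\ref{thm::general}. The group $G$ is not cyclic, so only the upper bounds need a proof. If $A$ is of finite type, then $G$ is quasisimple, because $q\geq5$, and it is $2$-generated by \cite{St}. Assume that $A$ is not of finite type. Number the vertices and choose $b_0$ as in Proposition~\ref{prop::chain}.

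\subsection{Two generators}
\label{ss::two}
In each of the cases where we claim that $d(G)=2$, there is a start $(a,f)$. This follows from Lemma~\ref{lem::h} and Proposition~\ref{prop::odd} if $q$ is odd, and from Proposition~\ref{prop::even} if $q$ is even. Let
$$H=\langle a,\ b_0f\rangle.$$
Since $e\in\langle a\rangle$ and $b_0$ centralises $e$, the group $H$ contains $e^{b_0f}=e^f$. Hence it contains $G_{\{1,2\}}$. In particular $f\in H$, and so $b_0\in H$. By Proposition~\ref{prop::chain}, $H=G$.

\subsection{Three generators}
Suppose that $A$ is $2$-spherical and $q\geq5$. Then $G_{\{1,2\}}$ is a quotient of $\SL_3(q)$, $\Sp_4(q)$ or $G_2(q)$, so it is $2$-generated by \cite{St}. As $G=\langle G_{\{1,2\}},b_0\rangle$, we get $d(G)\leq3$. This completes the proof of Theorem~\ref{thm::main}.

Finally, assume the hypotheses of Theorem~\ref{thm::general}. Take $h$ from Lemma~\ref{lem::h} and $f_0$ from (\ref{eq::f}), and let
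$$H=\langle eh,\ h_1(\nu),\ b_0f_0\rangle.$$
By Lemma~\ref{lem::field}, the conjugates of $e$ under the powers of $h_1(\nu)$ generate $U_{\alpha_1}$. So $H$ contains $U_{\alpha_1}=(U_{\alpha_1})^z$ and $(U_{\alpha_1})^{b_0f_0}=(U_{-\alpha_1})^z$, and hence $(L_1)^z$. By Lemma~\ref{lem::edge}, it contains $G_{\{1,2\}}$. As before, $b_0\in H$ and $H=G$. This completes the proof of Theorem~\ref{thm::general}.

\section{Direct powers and groups over rings}
\label{sc6}

If a proper subdiagram is not spherical, the gallery (\ref{eq::chain}) can be prolonged indefinitely without using the last vertex. This leaves room for any number of extra factors.

\begin{prop}
\label{prop::rings}
Assume the hypotheses of Theorem~\ref{thm::powers}. Then there is $l\in I$ with the following property. For every commutative $\bF_q$-algebra $R$ and all $r_1,\ldots,r_k\in R$, the subgroup
$$\langle G,\ x_{\alpha_l}(r_1),\ldots,x_{\alpha_l}(r_k)\rangle$$
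of $G_A(R)$ is generated by two elements.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop::chain} with $\Delta\neq I$. It gives $b_0$, the pair $(v,w)$, the vertex $l$ and the set $J=I\setminus\{l\}$. Let $(a,f)$ be a start, as in Section~\ref{ss::two}, and let $j\in J$ be adjacent to $l$. By Lemma~\ref{lem::open}(b), there are $v'_i,w'_i\in W_J$ such that
$$(v,w)\preceq(v'_1,w'_1)\preceq(v'_1s_j,w'_1s_j)\preceq(v'_2,w'_2)\preceq\cdots\preceq(v'_ks_j,w'_ks_j).$$
Put $g_i=\dot w'_i\,x_{\alpha_l}(r_i)\,(\dot w'_i)^{-1}$ and $g=g_k\cdots g_1$. By Lemma~\ref{lem::commute}, $g_i$ centralises $U_\kappa$ for all $\kappa\in\Phi(v'_i,w'_i)$. Consider
$$H=\langle a,\ gb_0f\rangle.$$
It is contained in the subgroup in the statement.

The element $g$ centralises $U_\kappa$ for all $\kappa\in\Phi(v,w)$, and in particular it centralises $e$. So $e^f\in H$. It follows that $H$ contains $G_{\{1,2\}}$ and $gb_0$. By Proposition~\ref{prop::chain}(ii), it contains $G$, and hence $g$.

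Suppose that $g_k\cdots g_i\in H$. By (\ref{eq::open}), the elements $g_k,\ldots,g_{i+1}$ centralise $U_{w'_i\alpha_j}$. So $H$ contains the conjugate of $U_{w'_i\alpha_j}$ by $g_i$, and therefore the conjugate of $U_{\alpha_j}$ by $x_{\alpha_l}(r_i)$. By Lemma~\ref{lem::extract}, $x_{\alpha_l}(r_i)\in H$. Thus $g_i$ and $g_k\cdots g_{i+1}$ lie in $H$. Induction on $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::powers}]
Take $R=\bF_q^k$, and let $r_1,\ldots,r_k$ be its primitive idempotents. The projections of $R$ define a homomorphism $G_A(R)\to G^k$. Let $H$ be the image of the subgroup from Proposition~\ref{prop::rings}. It is $2$-generated. It contains the diagonal copy of $G$, and the element $x_l(1)$ of each factor.

The intersection $N$ of $H$ with any one factor is normalised by the diagonal, so it is a normal subgroup of $G$. It contains $x_l(1)$, and hence $L_l$. If $L_i\leq N$ and $j$ is adjacent to $i$, then $N$ contains $[U_{\pm\alpha_j},h_i(\nu)]=U_{\pm\alpha_j}$, and hence $L_j$. The diagram is connected, so $N=G$. Therefore $H=G^k$.
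\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::rings}]
A minimal non-spherical simply laced diagram is affine. As $A$ is indefinite, it has a proper non-spherical subdiagram, and Proposition~\ref{prop::rings} applies. Let $r_1,\ldots,r_k$ generate the algebra $R$, and let $H$ be the resulting $2$-generated subgroup. Put
$$S=\{r\in R\mid x_{\alpha_l}(r)\in H\}.$$
This is an additive subgroup that contains $\bF_q$ and all the $r_i$. The diagram is connected and simply laced, so $W$ is transitive on $\Phi$. By (K3), $x_\alpha(S)\leq H$ for all $\alpha\in\Phi$. For adjacent vertices $i$ and $j$, the commutator relation reads
$$[x_{\alpha_i}(r),x_{\alpha_j}(r')]=x_{\alpha_i+\alpha_j}(\pm rr').$$
Hence $S$ is closed under multiplication, and $S=R$. Thus $H$ is the subgroup generated by all the root subgroups $x_\alpha(R)$.
\end{proof}

\end{document}
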